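\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kbf}{\mathbf{k}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Trd}{\mathrm{Trd}}
\newcommand{\LAV}{\mathrm{LAV}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qW}{q\text{-Weil}}
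\newcommand{\SW}{S\text{-Weil}}

\begin{document}
\title{Honda--Tate theory over an arbitrary finite log point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify log abelian varieties up to isogeny over every fs log point whose underlying field is finite. The monoid need not be free, and Frobenius may act on it non-trivially. The simple isogeny classes correspond to Weil numbers of weight $1$ and to irreducible multiplicative forms, on an explicit algebra, that satisfy a Riemann hypothesis. For every such log point we determine exactly which Frobenius polynomials and which endomorphism algebras occur for simple objects. For monoids of rank two we list all simple isogeny classes by algebraic numbers. This extends the work of Zhang and Zhao on log points with a global chart $\N^k$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\kbf=\F_q$ have characteristic $p$, and let $\gamma$ be the $q$-Frobenius in $\Gamma=\mathrm{Gal}(\overline{\kbf}/\kbf)$. Denote by $\qW(w)$ the set of Galois orbits of algebraic integers all of whose complex conjugates have absolute value $q^{w/2}$. Our model is the following classical theorem.

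\begin{theorem}[Honda \cite{Honda}, Tate \cite{Tate}]\label{classical}
Taking the eigenvalues of Frobenius identifies the set of isogeny classes of simple abelian varieties over $\kbf$ with $\qW(1)$.
\end{theorem}

A \emph{finite log point} is an fs log scheme $S=(\mathrm{Spec}\,\kbf,M_S)$. Its geometric stalk $P=M_{S,\bar s}/\overline{\kbf}^\times$ is a sharp fs monoid with an action of $\Gamma$. We write $k$ for the rank of $P^\gp$ and $m$ for the order of $\gamma$ on $P$, and we call $S$ \emph{split} if $m=1$. We assume $k\ge1$, since $k=0$ is the classical case.

The isogeny classification of the log abelian varieties of Kajiwara, Kato and Nakayama \cite{KKN} over $S$ was begun by Zhang and Zhao \cite{ZZ}. They reduce it to the \emph{totally degenerate} ones, which come from log $1$-motives $[Y\to T_{\log}]$ with $T$ a torus, and they classify these when $S$ has a global chart $\N^k$. For $k=1$ the simple ones correspond to Galois orbits of roots of unity. For larger $k$ they obtain a description by cyclotomic numbers when $Y\otimes\Q$ is irreducible. For the remaining simple objects they use conjugacy classes of tuples of matrices, subject to the existence of an auxiliary polarization matrix \cite[Theorems 1.3, 1.4 and 6.11]{ZZ}.

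In this article we remove all hypotheses on $S$, and we give a parametrization which, like Theorem \ref{classical}, imposes only conditions on the roots of polynomials. Put
\[
V=\Hom(P^\gp,\Q),\qquad \sigma=\{v\in V\mid v(P)\subset\Q_{\ge0}\}.
\]
Fix a $\Gamma$-invariant $e\in V$ that is positive on $P\setminus\{0\}$. Let $R$ be the associative $\Q$-algebra generated by an invertible element $\varphi$ and by elements $x_v$ depending linearly on $v\in V$, with the relations
\begin{equation}\label{relations}
x_e=1,\qquad \varphi x_v\varphi^{-1}=x_{\gamma v}.
\end{equation}
It has an involution given by $x_v^*=x_v$ and $\varphi^*=\varphi^{-1}$, which we extend conjugate-linearly to $R_\CC=R\otimes\CC$.

Following Chenevier \cite{Chenevier}, a \emph{determinant of degree $n$} on $R$ is a function $\Delta\colon R\to\Q$ with $\Delta(1)=1$ and $\Delta(ab)=\Delta(a)\Delta(b)$, whose restriction to each finite-dimensional subspace is a homogeneous polynomial of degree $n$. It extends to $R_\CC$, and $\Delta(\theta-a)$ is a monic polynomial in $\theta$ of degree $n$ for each $a\in R_\CC$. We call $\Delta$ \emph{irreducible} if $n>0$ and $\Delta$ is not a product of two determinants of positive degree.

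\begin{definition}\label{def Weil}
A determinant $\Delta$ on $R$ is a \emph{Weil determinant} if
\begin{enumerate}
\item[(W0)] $\Delta(\theta-\varphi)\in\Z[\theta]$;
\item[(W1)] the roots of $\Delta(\theta-a)$ are real whenever $a\in R_\CC$ and $a^*=a$;
\item[(W2)] the roots of $\Delta(\theta-x_v)$ are non-negative whenever $v\in\sigma$.
\end{enumerate}
We write $\SW$ for the set of irreducible Weil determinants.
\end{definition}

Condition (W1) plays the role of the Riemann hypothesis. For $k=1$ we have $R=\Q[\varphi^{\pm1}]$, and (W1) says that the roots of $\Delta(\theta-\varphi)$ lie on the unit circle. So in that case $\SW=\qW(0)$.

Let $A$ be totally degenerate, with log $1$-motive $[Y\to T_{\log}]$, and let $X$ be the character group of $T$. Composing the monodromy pairing $Y\times X\to P^\gp$ with $v\in V$ gives a map $\Phi_v\colon Y_\Q\to X_\Q^\vee$. We let $\varphi$ act on $Y_\Q$ as $\gamma$ and $x_v$ as $\Phi_e^{-1}\Phi_v$. This defines an $R$-module $L(A)$, and we put
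\[
\Delta_A(a)=\det(a\mid L(A)),\qquad a\in R.
\]
Here is our main result.

\begin{theorem}[See \S\ref{subsec determinants}]\label{main}
Let $S$ be any finite log point.
\begin{enumerate}
\item Theorem \ref{classical} extends to the lower bijection in the diagram
\[
\begin{tikzcd}
\{\text{simple abelian varieties over }\kbf\}/\text{isogeny}\arrow[r,"\simeq"]\arrow[d,hook]&\qW(1)\arrow[d,hook]\\
\{\text{simple log abelian varieties over }S\}/\text{isogeny}\arrow[r,"\simeq"]&\SW\sqcup\qW(1).
\end{tikzcd}
\]
A simple totally degenerate $A$ is sent to the unique irreducible $\Delta$ of which $\Delta_A$ is a power.
\item Let $A$ correspond to $\Delta\in\SW$. Let $\tau(a)$ be the sum of the roots of $\Delta(\theta-a)$, and put $\mm=\{a\in R\mid\tau(aR)=0\}$. Then $R/\mm$ is a matrix algebra over $\End^0(A)^{\mathrm{op}}$. If $\delta(\Delta)$ is its Schur index, then $\Delta_A=\Delta^{\delta(\Delta)}$ and $\dim A=\delta(\Delta)\deg\Delta$.
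\item Totally degenerate $A$ and $A'$ are isogenous if and only if $\Delta_A=\Delta_{A'}$. The determinants $\Delta_A$ are exactly the finite products $\prod_{\Delta\in\SW}\Delta^{n_\Delta}$ with $n_\Delta\in\delta(\Delta)\N$.
\end{enumerate}
\end{theorem}

The next three theorems make this classification explicit. The first one concerns ordinary Weil numbers. Let $A$ be totally degenerate of dimension $g$, and let $f_A$ be the characteristic polynomial of $\gamma$ on $Y$. Since $X_\Q^\vee\simeq Y_\Q$, Frobenius has characteristic polynomial $f_A(\theta)\,q^gf_A(\theta/q)$ on the Tate module of $A$.

Let $1,\chi_1,\dots,\chi_{k-1}$ be the eigenvalues of $\gamma$ on $P^\gp$, listed with multiplicity. To a product $f$ of cyclotomic polynomials we attach a graph $\mathcal G_f$. Its vertices are the distinct irreducible factors of $f$. Two of them are adjacent if they have roots $\lambda$ and $\lambda'$, respectively, with $\lambda'/\lambda\in\{\chi_1,\dots,\chi_{k-1}\}$.

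\begin{theorem}[See \S\ref{subsec Frobenius}]\label{main Frobenius}
Let $S$ be any finite log point. Let $f\ne1$ be a product of cyclotomic polynomials, and let $\alpha(\lambda)\geq0$ be the multiplicity of $\lambda$ as a root of $f$. There is a simple totally degenerate $A$ over $S$ with $f_A=f$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $f$ is irreducible;
\item[(b)] $\mathcal G_f$ is connected and $\alpha(\lambda)\le\sum_{j=1}^{k-1}\alpha(\chi_j\lambda)$ for all $\lambda$.
\end{enumerate}
These $A$ form infinitely many isogeny classes if {\rm(b)} holds, and a single one if only {\rm(a)} holds.
\end{theorem}

For split $S$ the polynomial $f_A$ of a simple $A$ is thus a power of one cyclotomic polynomial, as in \cite{ZZ}. This fails for non-split $S$. For instance, if $\gamma$ permutes the basis of $P=\N^3$ cyclically and $b\ge1$, then $(\theta-1)^a(\theta^2+\theta+1)^b$ occurs exactly when $a\le2b$.

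In rank two, all simple objects are described by numbers. For an interval $I$, let $\mathcal W_I$ be the set of Galois orbits of pairs $(\zeta,t)$, where $\zeta$ is a root of unity and $t$ is an algebraic number with all its conjugates in $I$.

\begin{theorem}[See \S\ref{sec rank two}]\label{main rank two}
Suppose $k=2$. For a pair $(\zeta,t)$ put $K=\Q(\zeta,t)$.
\begin{enumerate}
\item If $S$ is split, the simple totally degenerate isogeny classes are in bijection with $\mathcal W_{[0,1]}$. The class of $(\zeta,t)$ has endomorphism algebra $K$ and dimension $[K:\Q]$.
\item If $S$ is not split, they are in bijection with $\qW(0)\sqcup\mathcal W_{(0,1]}$. The class of $\lambda\in\qW(0)$ has endomorphism algebra $\Q(\lambda)$ and dimension $[\Q(\lambda):\Q]$. The class of $(\zeta,t)$ has endomorphism algebra $K$ and dimension $2[K:\Q]$ if the quaternion algebra $(\zeta,t)_K$ is split. Otherwise it has endomorphism algebra $(\zeta,t)_K$ and dimension $4[K:\Q]$.
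\end{enumerate}
\end{theorem}

From rank three on, the endomorphism algebras are as varied as positivity allows. An \emph{Albert algebra} is a finite-dimensional division algebra over $\Q$ that admits a positive involution. For $A$ simple and totally degenerate, $\End^0(A)$ is an Albert algebra, and $\varphi^m$ defines a root of unity $\pi_A$ in its centre.

\begin{theorem}[See \S\ref{sec End}]\label{main End}
Let $D$ be an Albert algebra and $\zeta$ a root of unity in its centre.
\begin{enumerate}
\item Over every finite log point with $k\ge3$ there is a simple totally degenerate $A$ with $(\End^0(A),\pi_A)\simeq(D,\zeta)$.
\item Suppose $S$ is split and $k\ge2$, and let $n\ge1$. Write $\Mat_n(D)\otimes\R\simeq\Mat_N(\DD)^s$ with $\DD\in\{\R,\CC,\mathbb H\}$. Put $c=2$ if $\DD=\mathbb H$, put $c=1$ if $\DD=\CC$ and $\zeta=\pm1$, and put $c=0$ otherwise. Then such an $A$ exists in dimension $n[D:\Q]$ if and only if
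\begin{equation}\label{inequality}
(k-2)\binom N2\ \ge\ N-1+c.
\end{equation}
\end{enumerate}
\end{theorem}

The dimension of such an $A$ is always a multiple of $[D:\Q]$, so (2) gives all dimensions in the split case. For non-split $S$ with $k\ge3$ we realize $(D,\zeta)$ in dimension $4m[D:\Q]$, but we do not list all the dimensions that go with a given pair.

Several ideas used here come from earlier work. The operators $\Phi_e^{-1}\Phi_v$ generalize the normalized matrices of \cite[\S6]{ZZ}, and complete reducibility over a log point is due to Zhao \cite{Zhao}. The passage from real spectra to positivity in Proposition \ref{RH} is an elementary relative of the Shirali--Ford theorem \cite{SF}. The inequalities in Theorem \ref{main Frobenius} are those that appear in the criterion of Le Bruyn and Procesi for simple quiver representations \cite{LP}. The use of totally degenerate objects to realize Albert algebras goes back to Gerritzen \cite{Gerritzen} and to Oort and van der Put \cite{OP}. For completeness we also prove Tate's theorem on homomorphisms over $S$ at every prime, including $p$ (Theorem \ref{Tate}). For an earlier $\ell$-adic result of this kind see \cite[Proposition 6.1.14]{IKNU}.

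\subsection*{Outline}
The facts we quote about log abelian varieties are collected in \S\ref{sec review}. In \S\ref{sec positive} we define positive $R$-modules. In \S\ref{sec LAV} we show that they describe totally degenerate log abelian varieties up to isogeny, and we prove Tate's theorem. Rank two is treated in \S\ref{sec rank two}, arbitrary rank in \S\ref{sec general}, and endomorphism algebras in \S\ref{sec End}.

\subsection*{Notations}
Modules over $R$ are left modules of finite dimension over $\Q$. An inner product is a positive definite symmetric bilinear form, and $\Sym(L)$ is the space of self-adjoint operators on an inner product space $L$. We write $L^\vee$ for the dual of $L$, and $\End^0=\End\otimes\Q$. All $\Gamma$-modules are discrete. Results of \cite{ZZ} are numbered as in the arXiv version.

\section{Review of log abelian varieties over a log point}\label{sec review}

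\subsection{Log 1-motives and isogenies}\label{subsec motives}
The category $\LAV$ of log abelian varieties over $S$ is equivalent to the category of pointwise polarizable log $1$-motives $[Y\xrightarrow{u}G_{\log}]$ over $S$ \cite[Theorems 3.4 and 4.6]{KKN}. Here $Y$ is a lattice with $\Gamma$-action and $G$ is a semi-abelian variety over $\kbf$. The associated log abelian variety is $A=G_{\log}^{(Y)}/Y$, for a certain subsheaf $G_{\log}^{(Y)}\subset G_{\log}$, and $\dim A=\dim G$. We have $\Hom(G_{\log},G'_{\log})=\Hom(G,G')$ \cite[Proposition 2.5]{KKN}. Hence $\Hom(A,A')$ is a free $\Z$-module of finite rank. It vanishes if one of $A,A'$ is an abelian variety and the other is totally degenerate.

A log abelian variety is a sheaf for the Kummer flat topology \cite[Theorem 2.1]{Zhao}. A homomorphism is an isogeny exactly when the induced maps on $Y$ and on $G$ are isogenies \cite[Proposition 2.19]{ZZ}, that is, when it becomes invertible in $\LAV\otimes\Q$. By the same proposition, multiplication by $n\geq1$ is surjective on $A$, and there is an exact sequence of Kummer flat sheaves
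\begin{equation}\label{torsion}
0\to G[n]\to A[n]\to Y/nY\to0.
\end{equation}
A non-zero $A$ is \emph{simple} if every non-zero injective homomorphism $A'\to A$ is an isomorphism. This property is invariant under isogeny \cite[Proposition 2.22]{ZZ}.

\begin{theorem}[{\cite[Theorem 1.2]{ZZ}}]\label{splitting}
Over any finite log point, every log abelian variety is isogenous to the product of a totally degenerate one and an abelian variety over $\kbf$.
\end{theorem}

\subsection{The totally degenerate case}\label{subsec pairings}
We unwind the definitions of \cite[\S2]{KKN} for a torus $T$ with character group $X$. Since $T_{\log}=\mathcal Hom(X,\mathbb G_{\mathrm{m},\log})$, a log $1$-motive $[Y\to T_{\log}]$ is a $\Gamma$-equivariant bilinear map
\[
u\colon Y\times X\to M_{S,\bar s}^\gp .
\]
A morphism $(Y,X,u)\to(Y',X',u')$ is a pair of equivariant maps $f\colon Y\to Y'$ and $h\colon X'\to X$ with $u'(fy,z')=u(y,hz')$. The \emph{monodromy pairing} $b\colon Y\times X\to P^\gp$ is the reduction of $u$ modulo $\overline\kbf^\times$.

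The log $1$-motive is pointwise polarizable if there is an injection $\lambda\colon Y\to X$ with finite cokernel, not required to be equivariant, such that $u(y,\lambda y')$ is symmetric in $y,y'$ and $b(y,\lambda y)\in P\setminus\{0\}$ for all $y\ne0$.

\section{Positive modules}\label{sec positive}

Since $P$ is sharp and fs, some element of $V$ is positive on $P\setminus\{0\}$. The sum of its $\Gamma$-conjugates is a possible choice of $e$. Let $p_0\in P$ be the sum of a finite $\Gamma$-stable generating set, and put $W=\{v\in V\mid v(p_0)=0\}$. Then
\[
V=\Q e\oplus W
\]
as representations of $\Gamma$. A non-zero $v\in\sigma$ satisfies $v(p_0)>0$, so its $e$-coordinate is positive. Rational representations of $\Gamma$ are self-dual. Hence the eigenvalues of $\gamma$ on $W$ are $\chi_1,\dots,\chi_{k-1}$, and this list is stable under inversion.

By \eqref{relations}, an $R$-module is a vector space $L$ with an automorphism $\varphi$ and a linear map $\xi\colon W\to\End_\Q(L)$, $w\mapsto x_w$, such that $\varphi\xi(w)\varphi^{-1}=\xi(\gamma w)$.

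\begin{definition}
An inner product on an $R$-module $L$ is \emph{compatible} if $(ay,y')=(y,a^*y')$ for all $a\in R$. We call $L$ \emph{unitary} if it has a compatible inner product and $\varphi$ has finite order on it. We call $L$ \emph{positive} if it is unitary and, for every $v\in\sigma$, the eigenvalues of $x_v$ on $L$ are non-negative.
\end{definition}

\begin{lemma}\label{semisimple}
Submodules and finite direct sums of positive modules are positive, and every positive module is semisimple. If $L$ is simple and positive, then $\End_R(L)$ is an Albert algebra, and $\varphi^m$ acts as a root of unity in its centre.
\end{lemma}
\begin{proof}
The first assertion is clear. The orthogonal complement of a submodule is a submodule, which gives semisimplicity. Taking adjoints preserves $\End_R(L)$ and is a positive involution. Finally, $\varphi^m$ is central in $R$.
\end{proof}

\begin{lemma}\label{scaling}
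Let $L$ be unitary. For $\varepsilon\in\Q_{>0}$, let $L(\varepsilon)$ be the module obtained by replacing $\xi$ with $\varepsilon\xi$. It has the same submodules and endomorphisms as $L$, and it is positive for all small $\varepsilon$.
\end{lemma}
\begin{proof}
The image of $R$ in $\End_\Q(L)$ is unchanged, and a compatible inner product stays compatible. The cone $\sigma$ is generated by finitely many vectors $v_i=c_ie+w_i$ with $c_i>0$ and $w_i\in W$. On $L(\varepsilon)$ the element $x_{v_i}$ acts as $c_i+\varepsilon\xi(w_i)$, which is positive definite for small $\varepsilon$.
\end{proof}

\section{Log abelian varieties and positive modules}\label{sec LAV}

\subsection{The isogeny category}
For a log point with a global chart, Step 1 of the next proof is \cite[Theorem 4.5]{ZZ}. No chart is needed, because $\overline\kbf^\times$ is a torsion group.

\begin{theorem}\label{equivalence}
The functor $A\mapsto L(A)$ is an equivalence from the isogeny category of totally degenerate log abelian varieties over $S$ to the category of positive $R$-modules. It preserves dimensions, and $A$ is simple if and only if $L(A)$ is simple.
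\end{theorem}
\begin{proof}
\emph{Step 1.} A \emph{rational pairing} is a triple $(L,L',b)$, where $L,L'$ are finite-dimensional rational representations of $\Gamma$ and $b\colon L\times L'\to P^\gp\otimes\Q$ is bilinear and equivariant. Morphisms are defined as in \S\ref{subsec pairings}. We claim that $(Y,X,u)\mapsto(Y_\Q,X_\Q,b)$ is an equivalence from the isogeny category of log $1$-motives $[Y\to T_{\log}]$ to the category of rational pairings.

The functor is clearly faithful. Let $(f,h)$ be a morphism between the rational pairings of $(Y,X,u)$ and $(Y',X',u')$. After multiplication by a positive integer it is integral. The two bilinear maps $u'(fy,z')$ and $u(y,hz')$ then differ by a bilinear map $Y\times X'\to\overline\kbf^\times$, which has finite order. So a further multiple of $(f,h)$ is a morphism of log $1$-motives, and the functor is full.

Given $(L,L',b)$, choose $\Gamma$-stable lattices $Y\subset L$ and $X\subset L'$ with $b(Y,X)\subset P^\gp$. Lift $b$ to a bilinear map $Y\times X\to M^\gp_{S,\bar s}$. The lift has finitely many $\Gamma$-conjugates, say $n$, and their product is an equivariant lift of $nb$. Since $(L,L',nb)\simeq(L,L',b)$, the claim follows.

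\emph{Step 2.} We show that $(Y,X,u)$ is pointwise polarizable if and only if there is a linear isomorphism $\lambda\colon Y_\Q\to X_\Q$ with the following property:
\begin{equation}\label{polarization}
\parbox{.8\textwidth}{the forms $v(b(y,\lambda y'))$ are symmetric for $v\in V$, positive semi-definite for $v\in\sigma$, and positive definite for $v=e$.}
\end{equation}
Necessity is clear. Conversely, as in Step 1, a positive multiple of $\lambda$ is integral and makes $u(y,\lambda y')$ symmetric. By duality of polyhedral cones and saturation, an element of $P^\gp$ on which $\sigma$ is non-negative lies in $P$. Thus $b(y,\lambda y)\in P\setminus\{0\}$ for $0\ne y\in Y$.

\emph{Step 3.} Under \eqref{polarization} the equivariant pairing $e\circ b$ is perfect. A rational pairing with $e\circ b$ perfect may be written as $(L,L^\vee,b)$ with $e\circ b$ the evaluation pairing. The formula
\[
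v(b(y,z))=z(x_vy)\qquad(y\in L,\ z\in L^\vee)
\]
identifies such $b$ with linear maps $v\mapsto x_v\in\End_\Q(L)$ satisfying $x_e=1$. Equivariance of $b$ becomes $\gamma x_v\gamma^{-1}=x_{\gamma v}$. For a morphism $(f,h)$, the defining equation composed with $e$ says that $h=f^\vee$. Composed with $v$, it then says that $fx_v=x_vf$. So these rational pairings form a category equivalent to that of the $R$-modules on which $\varphi=\gamma$ has finite order.

Put $(y,y')=(\lambda y')(y)$. Then \eqref{polarization} says that $(\ ,\ )$ is an inner product for which every $x_v$ is self-adjoint, and positive semi-definite if $v\in\sigma$. Since $\gamma\sigma=\sigma$, the inner products $(\varphi^iy,\varphi^iy')$ have the same property. Their average is also $\varphi$-invariant. Hence $\lambda$ exists if and only if $L$ is positive. This proves the equivalence.

\emph{Step 4.} If $L(A)\neq0$ is not simple, then by Lemma \ref{semisimple} $A$ is isogenous to a product of two non-zero log abelian varieties, so $A$ is not simple. Now suppose that $L(A)$ is simple, and let $f\colon A'\to A$ be non-zero and injective. The category $\LAV\otimes\Q$ is semisimple by Theorem \ref{splitting}, Lemma \ref{semisimple} and classical Poincar\'e reducibility. So $ff'=n$ for some $f'\colon A\to A'$ and some $n\ge1$. Thus $f$ is surjective, and hence an isomorphism.
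\end{proof}

\subsection{Tate's theorem}
The result of this subsection is not used later. Put $A[\ell^\infty]=\varinjlim A[\ell^i]$, as a Kummer flat sheaf.

\begin{theorem}\label{Tate}
For log abelian varieties $A,A'$ over $S$ and every prime $\ell$, including $\ell=p$, the map
\[
\Hom(A,A')\otimes\Z_\ell\to\Hom(A[\ell^\infty],A'[\ell^\infty])
\]
is bijective.
\end{theorem}
\begin{proof}
The source is free of finite rank and the target is torsion-free. A homomorphism $A\to A'$ that kills $A[\ell]$ is divisible by $\ell$, so the map is injective modulo $\ell$. It is therefore injective with torsion-free cokernel, and it suffices to prove surjectivity after tensoring with $\Q$. By Galois descent we may enlarge $\kbf$, so we assume that $\Gamma$ acts trivially on $P$ and on all lattices and character groups involved. By Theorem \ref{splitting} we may assume that each of $A,A'$ is totally degenerate or an abelian variety. The case of two abelian varieties is Tate's theorem \cite{Tate,WM}.

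Let $B$ be an abelian variety over $\kbf$. The $q$-Frobenius endomorphisms of $\Q_\ell/\Z_\ell$, $B[\ell^\infty]$ and $\mu_{\ell^\infty}$ are killed by pairwise coprime polynomials, and they commute with all homomorphisms. So there is no non-zero homomorphism between two of these groups of different kinds. By \eqref{torsion}, this settles the case where exactly one of $A,A'$ is an abelian variety.

Let $A,A'$ be totally degenerate. By the same vanishing, a homomorphism $\psi\colon A[\ell^\infty]\to A'[\ell^\infty]$ respects \eqref{torsion} and is determined by the induced maps
\[
f\colon Y\otimes\Z_\ell\to Y'\otimes\Z_\ell,\qquad
h^\vee\colon X^\vee\otimes\Z_\ell\to X'^\vee\otimes\Z_\ell .
\]
Let $n$ be a power of $\ell$. The fibre of $A[n]$ over the class of $y\in Y$ is the $T[n]$-torsor of $n$-th roots of $u(y)$ in $T_{\log}$. The Kummer sequence for $\mathbb G_{\mathrm m,\log}$ is exact in the Kummer flat topology \cite[Proposition 4.2]{Kato}. So this torsor determines $u(y)$ in $T_{\log}(S)/n$, and hence determines $b(y,-)$ in $X^\vee\otimes P^\gp/n$.

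The map $\psi$ sends the fibre over $y$ to the fibre over $f(y)$, equivariantly with respect to $h^\vee$. Thus $b'(fy,z')\equiv b(y,hz')$ modulo every power of $\ell$. In other words, $(f,h)$ is an $\ell$-adic solution of a system of linear equations with rational coefficients. By Step 1 of the previous proof, the space of rational solutions is $\Hom(A,A')\otimes\Q$. Therefore $\psi$ comes from $\Hom(A,A')\otimes\Q_\ell$.
\end{proof}

\section{Isogeny classes over a log point of rank two}\label{sec rank two}

Suppose $k=2$. Let $v_1,v_2\in\Hom(P^\gp,\Z)$ be the primitive generators of the two extremal rays of $\sigma$. Frobenius fixes them if $S$ is split and exchanges them otherwise. We take $e=v_1+v_2$.

If $\zeta$ is a root of unity and $t$ is totally real, then $K=\Q(\zeta,t)$ has an automorphism $y\mapsto\bar y$ that inverts $\zeta$ and fixes $t$. It is complex conjugation in every embedding of $K$.

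\begin{proof}[Proof of Theorem \ref{main rank two}]
By Theorem \ref{equivalence} we have to list the simple positive modules.

(1) Here $R=\Q[x,\varphi^{\pm1}]$ with $x=x_{v_1}$ and $x_{v_2}=1-x$. A simple module is a number field $K=\Q(\zeta,t)$ on which $\varphi$ and $x$ act as $\zeta$ and $t$. Its isomorphism class is the Galois orbit of $(\zeta,t)$, and its endomorphism algebra is $K$. If it is positive, then $\zeta$ is a root of unity and the conjugates of $t$ lie in $[0,1]$. Conversely, for such a pair $\Tr_{K/\Q}(\bar yy')$ is a compatible inner product, and the module is positive.

(2) Put $x=x_{v_1-v_2}$. Then $R$ is generated by $x$ and $\varphi^{\pm1}$ with the relation $\varphi x=-x\varphi$. The elements $x_{v_1},x_{v_2}$ are $(1\pm x)/2$, so a unitary module is positive exactly when the eigenvalues of $x$ lie in $[-1,1]$.

Let $L$ be simple and positive. The kernel of $x$ is a submodule, so $x$ is zero or invertible on $L$. The modules with $x=0$ are the irreducible rational representations $\Q(\lambda)$ of $\Gamma$, and all of these are positive.

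Suppose $x$ is invertible on $L$. The central subalgebra $R_{\mathrm c}=\Q[x^2,\varphi^{\pm2}]$ acts through a number field $K=\Q(\zeta,t)$, where $\zeta=\varphi^2$ and $t=x^2$. The orbit of $(\zeta,t)$ lies in $\mathcal W_{(0,1]}$. The algebra $R$ is free over $R_{\mathrm c}$ with basis $1,x,\varphi,x\varphi$, and
\[
C=R\otimes_{R_{\mathrm c}}K=(\zeta,t)_K .
\]
So $L$ is the unique simple $C$-module. Its dimension and endomorphism algebra are as stated.

Conversely, take any orbit in $\mathcal W_{(0,1]}$ and define $C$ by the same formula. The involution of $R$ descends to $C$. For $a=c_0+c_1x+c_2\varphi+c_3x\varphi$ with $c_i\in K$ we find
\[
\Trd(a^*a)=2(c_0\bar c_0+tc_1\bar c_1+c_2\bar c_2+tc_3\bar c_3).
\]
Hence $\Tr_{K/\Q}\Trd(a^*a')$ is a compatible inner product on $C$. Moreover $\varphi$ has finite order, and the eigenvalues of $x$ are square roots of conjugates of $t$. Thus $C$ is a positive module, and so is its simple submodule.
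\end{proof}

\section{Isogeny classes over an arbitrary finite log point}\label{sec general}

\subsection{Weil determinants}\label{subsec determinants}
Let $\mm\subset R$ be a maximal two-sided ideal of finite codimension. Then $C=R/\mm$ is a simple algebra whose centre is a number field $K$. Define
\[
\Delta_\mm=\mathrm N_{K/\Q}\circ\mathrm{Nrd}_{C/K},\qquad\tau_\mm=\Tr_{K/\Q}\circ\Trd_{C/K},
\]
and view both as functions on $R$. The algebra $C\otimes\CC$ is a product of matrix algebras, on which $\Delta_\mm$ is the product of the determinants and $\tau_\mm$ is the sum of the traces. So $\tau_\mm(a^j)$ is the sum of the $j$-th powers of the roots of $\Delta_\mm(\theta-a)$, and
\begin{equation}\label{radical}
\mm=\{a\in R\mid\tau_\mm(aR)=0\}.
\end{equation}

\begin{lemma}\label{factorization}
Every determinant on $R$ is uniquely a product of determinants $\Delta_\mm$. In particular, the $\Delta_\mm$ are exactly the irreducible determinants.
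\end{lemma}
\begin{proof}
Since $\Q$ is infinite, a determinant $\Delta$ in our sense is a multiplicative homogeneous polynomial law, that is, a determinant in the sense of \cite{Chenevier}. By \cite[Theorem 2.12]{Chenevier}, there is a semisimple representation $\rho$ of $R\otimes\overline\Q$ with $\Delta=\det\circ\rho$, and it is unique up to isomorphism.

Let $\rho_1$ be an irreducible constituent of $\rho$. As $R$ is finitely generated, $\rho_1$ is defined over a number field, so $C=\rho_1(R)$ has finite dimension over $\Q$. The $\overline\Q$-span of $C$ is a full matrix algebra. Hence $C$ has no non-zero nilpotent ideal, and its centre consists of scalars. So $C=R/\mm$ is simple.

The irreducible representations of $C\otimes\overline\Q$ form one Galois orbit, and the product of their determinants is $\Delta_\mm$. By uniqueness, $\rho$ is isomorphic to its Galois conjugates, so the members of this orbit occur in $\rho$ with equal multiplicity. This gives the factorization. It is unique because $\rho$ is.
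\end{proof}

The next proposition is the existence half of the classification. It produces a polarization from conditions on roots.

\begin{proposition}\label{RH}
The simple $R/\mm$-module $L$ is positive if and only if $\Delta_\mm$ is a Weil determinant.
\end{proposition}
\begin{proof}
The function $\det(-\mid L)$ is a power of $\Delta_\mm$. Suppose $L$ is positive. Then (W2) holds by definition, and (W0) holds because $\varphi$ has finite order. A compatible inner product extends to a positive definite Hermitian form on $L\otimes\CC$. Every $a=a^*$ in $R_\CC$ is self-adjoint for this form, which gives (W1).

Conversely, suppose $\Delta_\mm$ is a Weil determinant, and write $\tau=\tau_\mm$. Any $a\in R$ can be written as $a=h+ih'$, where $h=(a+a^*)/2$ and $h'=(a-a^*)/2i$ are self-adjoint elements of $R_\CC$. By (W1), the numbers $\tau(h),\tau(h')$ are real and $\tau(h^2),\tau(h'^2)$ are non-negative. Since $\tau(a)$ is rational and $\tau(hh')=\tau(h'h)$, we get
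\[
\tau(a^*)=\overline{\tau(a)}=\tau(a),\qquad\tau(a^*a)=\tau(h^2)+\tau(h'^2)\ge0 .
\]
The first identity and \eqref{radical} show that $\mm^*=\mm$. So $(a,a')=\tau(a^*a')$ is a well-defined symmetric form on $C=R/\mm$. It is positive semi-definite, and it is non-degenerate by \eqref{radical}. Hence it is an inner product, and it is compatible with left multiplication.

We identify $L$ with a minimal left ideal of $C$ and restrict the inner product to it. Then $\varphi$ is orthogonal on $L$. So it is semisimple, and its eigenvalues, which form a Galois-stable set, have absolute value $1$. They are algebraic integers by (W0), hence roots of unity by Kronecker's theorem. Thus $L$ is unitary, and (W2) says that it is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{splitting}, a simple log abelian variety is isogenous either to a simple abelian variety or to a simple totally degenerate one. The two cases exclude each other by \S\ref{subsec motives}. By Theorem \ref{equivalence}, the classes of the second kind correspond to the simple positive modules.

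A simple $R$-module $L$ is determined by its annihilator $\mm$, and every maximal ideal of finite codimension is such an annihilator. By Lemma \ref{factorization} and Proposition \ref{RH}, the map $L\mapsto\Delta_\mm$ is a bijection from the set of isomorphism classes of simple positive modules to $\SW$.

Let $D=\End_R(L)$ have centre $K$ and index $\delta$, and put $n=\dim_DL$. Wedderburn's theorem gives $R/\mm\simeq\Mat_n(D^{\mathrm{op}})$. So $\deg\Delta_\mm=n\delta[K:\Q]$ and $\dim_\Q L=n\delta^2[K:\Q]$, and $\det(-\mid L)=\Delta_\mm^\delta$. Together with \eqref{radical} this proves (1) and (2). Part (3) follows from Lemma \ref{semisimple} and the uniqueness in Lemma \ref{factorization}.
\end{proof}

\begin{remark}\label{finite}
A determinant of degree $n$ is determined by one polynomial in finitely many variables. Let $R_j$ be the span of the products of at most $j$ elements among $\varphi^{\pm1}$ and the $x_v$. In any quotient algebra the images of the $R_j$ grow strictly until they fill it. Hence $R_j+I=R$ for every ideal $I$ of codimension at most $j$. By Lemma \ref{factorization}, a determinant $\Delta$ of degree $n$ factors through $R/I_\Delta$ for an ideal $I_\Delta$ of codimension at most $n^2$.

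Taking $I=I_\Delta\cap I_{\Delta'}$, we see that two determinants of degree $n$ that agree on $R_{2n^2}$ are equal. Taking $I=I_\Delta\cap I_\Delta^*$, we see that it is enough to test (W1) on $R_{2n^2}\otimes\CC$.
\end{remark}

\subsection{Frobenius polynomials of simple objects}\label{subsec Frobenius}
Let $f$ and $\alpha$ be as in Theorem \ref{main Frobenius}, and let $L$ be the rational representation of $\Gamma$ on which $\varphi=\gamma$ has characteristic polynomial $f$. Write $L=\bigoplus_rL_r$, where the eigenvalues of $\varphi$ on $L_r\ne0$ have order $r$. The indices $r$ are the vertices of $\mathcal G_f$, and $r\neq r'$ are adjacent exactly when $\Hom_\Gamma(W\otimes L_r,L_{r'})\ne0$. The inequalities in (b) say that $L$ embeds equivariantly in $W\otimes L$.

Fix $\Gamma$-invariant inner products on $L$ and $W$, and put
\[
E=\Hom_\Gamma(W,\Sym(L)).
\]
Each $\xi\in E$ makes $L$ into a unitary module $L_\xi$. For an orthonormal basis $(w_j)$ of $W_\R$, set
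\[
H(\xi)=\sum_j\xi(w_j)^2 .
\]
This operator does not depend on the basis, so it commutes with $\varphi$. Computing it from a rational orthogonal basis shows that it is the action on $L_\xi$ of a fixed element of $R$.

Let $\lambda_r\in\CC$ be a primitive $r$-th root of unity. We regard $L_r$ as a $\Q(\lambda_r)$-vector space, with $\lambda_r$ acting as $\varphi$. Let $G_r(\xi,\theta)$ be the characteristic polynomial of $H(\xi)$ on this space. It is a polynomial in $\theta$ and the coordinates of $\xi$, with coefficients in $\Q(\lambda_r)$. It is also the characteristic polynomial of $H(\xi)$ on the $\lambda_r$-eigenspace of $L\otimes\CC$.

\begin{lemma}\label{absolutely irreducible}
If $L$ embeds equivariantly in $W\otimes L$, then $E\ne0$ and every $G_r(\xi,\theta)$ is irreducible over $\CC$.
\end{lemma}
\begin{proof}
Put $n=\alpha(\lambda_r)$. Let $U$ be the irreducible real representation of $\Gamma$ that has $\lambda_r$ as an eigenvalue. It has dimension $1$ or $2$, and its invariant inner product is unique up to a scalar. So we have an orthogonal decomposition $L_\R=L'\oplus L''$, where $L'$ is isometric to $U\otimes\R^n$ and $U$ does not occur in $L''$. We construct a linear map $Z\mapsto\xi_Z$ from the real symmetric $n\times n$ matrices to $E_\R$ such that
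\begin{equation}\label{square}
H(\xi_Z)|_{L'}=1\otimes Z^2 .
\end{equation}

Suppose first that $U$ occurs in $W_\R\otimes U$. Then $W_\R$ and $\End_\R(U)$ have a common constituent. The group $\Gamma$ acts trivially on the skew-adjoint operators on $U$, and the trivial representation also occurs in $\Sym(U)$. So there is a non-zero equivariant map $\eta\colon W_\R\to\Sym(U)$. The operator $\sum_j\eta(w_j)^2$ is equivariant, positive semi-definite and non-zero, so it is a positive scalar. We rescale $\eta$ to make this scalar $1$. Now let $\xi_Z(w)$ be $\eta(w)\otimes Z$ on $L'$ and zero on $L''$.

Suppose next that $U$ does not occur in $W_\R\otimes U$. By hypothesis $U$ then occurs at least $n$ times in $W_\R\otimes L''$. So there is an equivariant isometric embedding $\iota\colon L'\to W_\R\otimes L''$. Let $\iota_w\colon L'\to L''$ be its contraction with $w\in W_\R$. Then $\sum_j\iota_{w_j}^*\iota_{w_j}=\iota^*\iota=1$, and
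\[
\xi_Z(w)=\begin{pmatrix}0&(1\otimes Z)\,\iota_w^*\\ \iota_w\,(1\otimes Z)&0\end{pmatrix}
\]
satisfies \eqref{square}.

In both cases $E\ne0$ and $G_r(\xi_Z,\theta)=\det(\theta-Z^2)$. The determinant of the generic symmetric matrix is irreducible over $\CC$, hence so is $\det(\theta-Z)$. The eigenvalues of $Z$ are therefore conjugate over the field $\CC(Z_{ij})$. Their squares are distinct, as one sees by specializing $Z$ to a diagonal matrix. So $\det(\theta-Z^2)$ is irreducible too. Since $G_r$ is monic in $\theta$, a non-trivial factorization of $G_r$ would specialize to one of $\det(\theta-Z^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main Frobenius}]
By Theorem \ref{equivalence}, we have to study the structures of simple positive module on $L$ with the given $\varphi$.

Suppose $L$ carries such a structure. The map $W\otimes L\to L$, $w\otimes y\mapsto x_wy$, is equivariant. So the sum of the $L_r$ over a connected component of $\mathcal G_f$ is a submodule, and $\mathcal G_f$ is connected. The kernel of the equivariant map
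\[
L\to\Hom_\Q(W,L)\simeq W\otimes L,\qquad y\mapsto(w\mapsto x_wy),
\]
is also a submodule. If it is zero, then (b) holds. Otherwise all $x_w$ vanish, so $L$ is an irreducible representation of $\Gamma$ and (a) holds. Conversely, if (a) holds, then $\xi=0$ defines a simple positive module. By what we have just seen, it is the only one when (b) fails.

It remains to construct infinitely many simple positive modules under (b). Let $r\ne r'$ be adjacent. Any equivariant map $W\to\Hom_\Q(L_r,L_{r'})$ extends to an element of $E$, by adding its adjoint. So the $\xi$ whose component from $L_r$ to $L_{r'}$ vanishes form a proper subspace of $E$.

Let $K$ be a number field containing all the $\lambda_r$. We use Hilbert's irreducibility theorem in the form which says that a Hilbert subset of $K^d$ contains a Zariski dense subset of $\Q^d$ \cite[Corollary 12.2.3]{FJ}. By Lemma \ref{absolutely irreducible}, it gives a non-zero $\xi\in E$ outside the above subspaces such that every $G_r(\xi,\theta)$ is irreducible in $K[\theta]$.

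Let $M\subset L_\xi$ be a non-zero submodule. Then $M=\bigoplus_r(M\cap L_r)$. Each $M\cap L_r$ is a $\Q(\lambda_r)$-subspace stable under $H(\xi)$, so it is $0$ or $L_r$. If $L_r\subset M$ and $r'$ is adjacent to $r$, then $M$ has non-zero projection to $L_{r'}$, and so $L_{r'}\subset M$. Since $\mathcal G_f$ is connected, $M=L$. Thus $L_\xi$ is simple.

By Lemma \ref{scaling}, $L_{\varepsilon\xi}$ is simple and positive for all small $\varepsilon\in\Q_{>0}$. These modules are pairwise non-isomorphic, because $\Tr H(\varepsilon\xi)=\varepsilon^2\Tr H(\xi)$ and $\Tr H(\xi)>0$.
\end{proof}

\section{Endomorphism algebras}\label{sec End}

\subsection{Split log points}
Let $D,\zeta,n$ be as in Theorem \ref{main End}, and put $C=\Mat_n(D^{\mathrm{op}})$. This algebra has a positive involution. For any such involution, $C_\R$ is isomorphic to $\Mat_N(\DD)^s$ with the conjugate transpose on each factor (see \cite[\S21]{Mumford}). In particular $\zeta^*=\zeta^{-1}$. In each factor, $c$ is the least number of elements of $\DD$ that, together with $\zeta$, generate $\DD$ as an $\R$-algebra.

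\begin{lemma}\label{generation}
Let $k\ge2$, and fix a positive involution on $C$. The $\Q$-algebra $C$ can be generated by $\zeta$ and $k-1$ self-adjoint elements if and only if \eqref{inequality} holds.
\end{lemma}
\begin{proof}
Suppose such generators exist. Projecting to one factor of $C_\R$, we obtain Hermitian matrices $Z_1,\dots,Z_{k-1}$ that generate $\Mat_N(\DD)$ together with $\zeta$. After a unitary conjugation $Z_1$ is real and diagonal. Form a multigraph on $\{1,\dots,N\}$ with one edge for each non-zero entry above the diagonal in each of $Z_2,\dots,Z_{k-1}$. It has at most $(k-2)\binom N2$ edges. It is connected, since otherwise all the generators would be block diagonal after a permutation of the indices.

Choose a spanning tree. By conjugating with a diagonal unitary matrix we can make the $N-1$ entries on this tree real. Let $\DD'\subset\DD$ be the $\R$-subalgebra generated by $\zeta$ and the entries on the remaining edges. Like every $\R$-subalgebra of $\DD$, it is stable under the standard involution. So all the generators lie in $\Mat_N(\DD')$, and $\DD'=\DD$. Hence there are at least $c$ remaining edges, which gives \eqref{inequality}.

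Conversely, assume \eqref{inequality}. We first construct self-adjoint generators of $C_\R$. Let $Z_1$ be real and diagonal in each factor, with all its $sN$ diagonal entries distinct. If $N=1$, then $c=0$, and $Z_1$ and $\zeta$ generate $C_\R$.

If $N\ge2$, then $k\ge3$. In each factor, put $1$ in the positions $(i,i+1)$ of $Z_2$. By \eqref{inequality}, at least $c$ positions above the diagonals of $Z_2,\dots,Z_{k-1}$ are still free. Fill $c$ of them with elements that generate $\DD$ together with $\zeta$. Complete the matrices by Hermitian symmetry and by zeros. The diagonal matrix units of each factor are polynomials in $Z_1$. Multiplying $Z_2$ by them on both sides gives the matrix units in positions $(i,i+1)$ and $(i+1,i)$, and hence all matrix units. The $c$ chosen entries and $\zeta$ then give all of $\Mat_N(\DD)^s$.

Thus some words in $\zeta,Z_1,\dots,Z_{k-1}$ form a basis of $C_\R$. The determinant of these words with respect to a $\Q$-basis of $C$ is a non-zero polynomial function of the self-adjoint tuple $(Z_j)$. So it is non-zero at some tuple of self-adjoint elements of $C$.
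\end{proof}

\begin{proof}[Proof of Theorem \ref{main End} (2)]
Since $S$ is split, $R$ is the algebra freely generated over the central subalgebra $\Q[\varphi^{\pm1}]$ by $x_{w_1},\dots,x_{w_{k-1}}$, where $(w_j)$ is a basis of $W$.

If $A$ exists, then the image of $R$ in $\End_\Q(L(A))$ is isomorphic to $C$, with $\varphi$ mapping to $\zeta$. A compatible inner product induces a positive involution on this image, and the $x_{w_j}$ are self-adjoint. So \eqref{inequality} holds by Lemma \ref{generation}.

Conversely, under \eqref{inequality} the lemma gives a surjection $R\to C$ that respects the involutions and sends $\varphi$ to $\zeta$. A minimal left ideal of $C$, with the inner product $\Tr_{C/\Q}(a^*a')$, is then a simple unitary module. It has dimension $n[D:\Q]$ and endomorphism algebra $D$. We conclude by Lemma \ref{scaling} and Theorem \ref{equivalence}.
\end{proof}

\subsection{Arbitrary log points}
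We pass from split log points to all log points by inducing modules.

\begin{proof}[Proof of Theorem \ref{main End} (1)]
The log point $S'=S\otimes_\kbf\F_{q^m}$ is split. Its algebra $R'$ is the subalgebra of $R$ generated by $\varphi^{\pm m}$ and the $x_v$, and $R=\bigoplus_{i=0}^{m-1}\varphi^iR'$. Take $n=4$. Then $N\ge4$, so \eqref{inequality} holds for every $k\ge3$. By part (2) there is a simple unitary $R'$-module $L'$ of dimension $4[D:\Q]$ with $\End_{R'}(L')=D$, on which $\varphi^m$ acts as $\zeta$.

For $l\in W^\vee$ we may replace each $x_w$ by $x_w+l(w)$ without changing these properties. In this way the linear form $t(w)=\Tr(x_w\mid L')$ can be made equal to any element of $W^\vee$. Since $\gamma$ has order $m$ on $W^\vee$, the vectors with fewer than $m$ conjugates lie in finitely many proper subspaces. We choose $t$ outside them.

Put $L=R\otimes_{R'}L'=\bigoplus_{i=0}^{m-1}\varphi^iL'$. The summands are simple $R'$-modules. The trace of $x_w$ on $\varphi^iL'$ is $t(\gamma^{-i}w)$, so they are pairwise non-isomorphic. An $R$-submodule of $L$ is therefore a sum of some of them. As $\varphi$ permutes them cyclically, $L$ is simple. Moreover
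\[
\End_R(L)=\Hom_{R'}(L',L)=D,
\]
and $\varphi^m$ acts as $\zeta$.

Give $L$ the inner product for which the summands are orthogonal and each $\varphi^i\colon L'\to\varphi^iL'$ is an isometry. It is compatible, so $L$ is unitary. Lemma \ref{scaling} and Theorem \ref{equivalence} now give the required $A$, of dimension $4m[D:\Q]$.
\end{proof}

\begin{remark}
In Theorem \ref{main} one cannot replace $\Delta_A$ by the polynomial $\Delta_A(x_v+z\varphi)$ in $(v,z)\in V\times\Q$. Let $S$ be split with $k\ge3$. Theorem \ref{main End} (2), with $D=\Q(i)$, $\zeta=1$ and $n=3$, gives a positive module $\Q(i)^3$ on which the $x_v$ generate $\Mat_3(\Q(i))$. Letting $\varphi$ act as $i$ or as $-i$ instead, we get two simple positive modules. They are not isomorphic, since a map that commutes with all $x_v$ is $\Q(i)$-linear. However, $F_v(z)=\det_{\Q(i)}(x_v+z)$ has real roots and hence rational coefficients. So on both modules $\det_\Q(x_v+z\varphi)=F_v(iz)F_v(-iz)$.
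\end{remark}

\begin{thebibliography}{99}

\bibitem{Chenevier} G. Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, in: Automorphic forms and Galois representations, Vol. 1, London Math. Soc. Lecture Note Ser. 414 (2014), 221--285.

\bibitem{FJ} M. Fried and M. Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.

\bibitem{Gerritzen} L. Gerritzen, \emph{On multiplication algebras of Riemann matrices}, Math. Ann. 194 (1971), 109--122.

\bibitem{Honda} T. Honda, \emph{Isogeny classes of abelian varieties over finite fields}, J. Math. Soc. Japan 20 (1968), 83--95.

\bibitem{IKNU} T. Ito, K. Kato, C. Nakayama and S. Usui, \emph{On log motives}, Tunisian J. Math. 2 (2020), 733--789.

\bibitem{KKN} T. Kajiwara, K. Kato and C. Nakayama, \emph{Logarithmic abelian varieties}, Nagoya Math. J. 189 (2008), 63--138.

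\bibitem{Kato} K. Kato, \emph{Logarithmic structures of Fontaine--Illusie. II}, Tokyo J. Math. 44 (2021), 125--155.

\bibitem{LP} L. Le Bruyn and C. Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990), 585--598.

\bibitem{Mumford} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{OP} F. Oort and M. van der Put, \emph{A construction of an abelian variety with a given endomorphism algebra}, Compositio Math. 67 (1988), 103--120.

\bibitem{SF} S. Shirali and J. W. M. Ford, \emph{Symmetry in complex involutory Banach algebras II}, Duke Math. J. 37 (1970), 275--280.

\bibitem{Tate} J. Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. 2 (1966), 134--144.

\bibitem{WM} W. C. Waterhouse and J. S. Milne, \emph{Abelian varieties over finite fields}, Proc. Sympos. Pure Math. 20 (1971), 53--64.

\bibitem{ZZ} X. Zhang and H. Zhao, \emph{Honda-Tate theory for log abelian varieties over finite fields}, arXiv:2404.16639.

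\bibitem{Zhao} H. Zhao, \emph{Log abelian varieties over a log point}, Doc. Math. 22 (2017), 505--550.

\end{thebibliography}
\end{document}
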